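\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ov}[1]{\overline{#1}}
\title{Non-uniformly Stable Matchings in General Graphs\\ and Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study stable matchings with ties in a graph that need not be bipartite.
Each vertex has a matroid constraint or, more generally, a gross substitutes utility function.
We prove that checking the existence of a non-uniformly stable matching, a notion that includes strong stability and super-stability, reduces in polynomial time to a single instance of the matroid parity problem.
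The converse reduction also holds.
This gives polynomial-time algorithms in general graphs for strongly stable $b$-matchings, for laminar and linear matroid constraints, and for super-stable matchings under arbitrary gross substitutes utilities.
For arbitrary matroids and ties of size at most $t$, the running time is $2^{O(t)}$ times a polynomial, and an exponential dependence on $t$ is unavoidable.
We also prove a dichotomy. For every finite set of utility functions with downward closed domains, used with arbitrary linear terms and together with agents of capacity one, the problem is polynomially solvable if all the functions have the gross substitutes property, and it is NP-complete otherwise.
\end{abstract}

\section{Introduction}

In the stable matching problem of Gale and Shapley~\cite{GaleS62}, the vertices of a graph are agents, and each agent ranks the edges incident to it.
We look for a matching such that no edge outside it is attractive to both of its end vertices.
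For strict preferences, such a matching exists whenever the graph is bipartite~\cite{GaleS62}.
In a general graph, where the problem is called the stable roommates problem, it may fail to exist, and Irving~\cite{Irving85} showed how to decide this in polynomial time.

This model has been extended in three directions: ties in the preferences, richer constraints on the edges that an agent can hold, and non-bipartite graphs.
The aim of this paper is to determine the complexity of the problem in which all three are present.

With ties, there are several ways to say that an edge is attractive~\cite{Irving94}.
Super-stability excludes an edge that both end vertices like at least as much as their present situation.
Strong stability excludes such an edge only when one of the two preferences is strict.
In bipartite graphs, Irving~\cite{Irving94} solved the existence problem for both notions, and strong stability was later handled under capacity constraints~\cite{ChenG10,IrvingMS03,KavithaMMP07}.
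Kamiyama~\cite{Kamiyama24} unified the two notions into non-uniform stability, in which every edge is told which of the two rules applies to it.

Matroid constraints were brought into the bipartite problem by Fleiner~\cite{Fleiner03}, who assumed strict preferences.
Kamiyama added ties, first for super-stability~\cite{Kamiyama22} and then for strong stability in the many-to-one case~\cite{Kamiyama22b}.
The starting point of this paper is his recent theorem~\cite{Kamiyama26} that the existence of a non-uniformly stable common independent set of two matroids is decidable in polynomial time.
That theorem completes the bipartite existence problem for matroids.

Less is known in general graphs.
For strict preferences, Irving and Scott~\cite{IrvingS07} solved the problem with capacities, which is called the stable fixtures problem, and Fleiner~\cite{Fleiner10} solved it for substitutable and size-monotone choice functions (see \cite{Karzanov26} for integer-valued choice functions).
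Super-stability was treated for capacity one in \cite{FleinerIM07,IrvingM02} and for general capacities by Scott~\cite{Scott05}.
For strong stability, the algorithms of Scott~\cite{Scott05}, Kunysz~\cite{Kunysz16}, and Kamiyama~\cite{Kamiyama25} all assume capacity one.
To our knowledge, the complexity of strong stability in general graphs has been open already for capacity constraints, and that of super-stability has been open for matroid constraints.

In this paper, we settle these questions.
We allow a general graph, forced and forbidden edges, and a class of utility functions that contains all matroid constraints with ties and all gross substitutes functions.
Our main theorem (Theorem~\ref{theorem:main}) reduces the search for a non-uniformly stable matching, in polynomial time, to one instance of the matroid parity problem.
The theorem and its proof lead to the following results.
\begin{itemize}
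\item
The problem is polynomially solvable for capacities, laminar matroids, and linear matroids.
It is polynomially solvable for all utility functions in our class if the agents hold a bounded number of edges, or if the edges subject to strong stability form a bipartite graph (Theorem~\ref{theorem:cases}).
The last case contains both the theorem of \cite{Kamiyama26} and super-stability in general graphs.
\item
Matroid parity is itself a special case of the problem, and thus the reduction is best possible.
For arbitrary matroids and ties of size at most $t$, time $2^{O(t)}$ times a polynomial is sufficient, and $2^{\Omega(t)}$ oracle calls are necessary (Theorems~\ref{theorem:cases} and \ref{theorem:converse}).
\item
When utility functions with downward closed domains may be shifted by linear terms, the gross substitutes property is the exact boundary of tractability.
Any one function without this property makes the problem NP-complete (Theorem~\ref{theorem:dichotomy}).
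\item
The minimum-weight problem splits into one weighted 2-SAT problem and one weighted matroid parity problem.
Under matroid constraints, the egalitarian cost can be approximated within a factor of two in all the tractable cases above (Theorems~\ref{theorem:weighted} and \ref{theorem:egalitarian}).
\end{itemize}

Our proof relaxes the problem by letting the two end vertices of an edge disagree about whether the edge is used.
The relaxed solutions are certified by vectors with entries in $\{-1,0,1\}$. These vectors form a lattice, and 2-SAT finds one that is consistent on every edge.
There may be exponentially many consistent vectors, each defining its own matroid parity instance.
The key fact (Lemma~\ref{lemma:key}) is that these instances are either all feasible or all infeasible.

Several ingredients come from earlier work.
The relaxation is the familiar passage to a symmetric bipartite instance~\cite{DeanM10,Karzanov26,Kunysz16}.
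The closest predecessor is Kunysz~\cite{Kunysz16}, who used it for strong stability with capacity one.
The use of 2-SAT for stable roommates goes back to Gusfield~\cite{Gusfield88} and Feder~\cite{Feder92}.
Our vectors are a three-valued version of the stable pairs of Fleiner~\cite{Fleiner03}, and our subroutine is modeled on ascending auctions~\cite{DemangeGS86,GulS00}.
We do not use the algorithm of \cite{Kamiyama26}, and we do not try to match the running times known for special cases.

\section{Preliminaries}

For a set $X$ and an element $x$, we write $X + x$ for $X \cup \{x\}$ and $X - x$ for $X \setminus \{x\}$.
The symbol $\bot$ is a null element, for which $X + \bot$ and $X - \bot$ both mean $X$.
For a vector $w$, we write $w(X) \coloneqq \sum_{x \in X} w(x)$.
We use the standard terminology of matroids~\cite{Oxley11}.

Let $u \colon 2^U \to \mathbb{Q} \cup \{-\infty\}$ be a function on the subsets of a finite set $U$, and let $\dom u$ be the family of sets with a finite value.
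A pair $(X',Y')$ is called a \emph{safe replacement} of a pair $(X,Y)$ if $u(X') > u(X)$, or $u(Y') > u(Y)$, or both $u(X') = u(X)$ and $u(Y') = u(Y)$ hold.

\begin{definition}
We call $u$ \emph{concave} if $\emptyset \in \dom u$ and the following conditions hold for all $X,Y \in \dom u$.
\begin{description}
\item[(C1)]
For every $x \in X \setminus Y$, there exists $y \in (Y \setminus X) \cup \{\bot\}$ such that $(X-x+y,\,Y+x-y)$ is a safe replacement of $(X,Y)$.
\item[(C2)]
If $|X| < |Y|$, then there exists $y \in Y \setminus X$ such that $(X+y,\,Y-y)$ is a safe replacement of $(X,Y)$.
\end{description}
\end{definition}

These conditions are the ordinal concavity and the size-restricted concavity of Yokote, Hafalir, Kojima, and Yenmez~\cite{YokoteHKY23}.
They proved that the choice functions rationalized by such functions are exactly the path-independent and size-monotone ones.

Throughout this paper, $G = (V,E)$ is a finite undirected graph without loops or isolated vertices. Parallel edges are allowed.
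Define $m \coloneqq |E|$.
For $F \subseteq E$ and $v \in V$, let $F(v)$ be the set of edges in $F$ incident to $v$.
Each vertex $v$ has a utility function $u_v \colon 2^{E(v)} \to \mathbb{Q} \cup \{-\infty\}$, which is given by an oracle that evaluates it in time polynomial in $m$.
Except in Section~\ref{section:dichotomy}, every $u_v$ is concave.
The input also contains a partition of $E$ into $E_1$ and $E_2$, and disjoint sets of \emph{forced} edges and \emph{forbidden} edges. Any of these sets may be empty.

\begin{definition}
A set $I \subseteq E$ is a \emph{matching} if $u_v(I(v)) \ge u_v(Z)$ for every $v \in V$ and every $Z \subseteq I(v)$.
Let $I$ be a matching, and let $v$ be an end vertex of an edge $e \in E \setminus I$.
The edge $e$ \emph{weakly blocks $I$ at $v$} if $u_v(Z+e) \ge u_v(I(v))$ for some $Z \subseteq I(v)$.
It \emph{strongly blocks $I$ at $v$} if $u_v(Z+e) > u_v(I(v))$ for some $Z \subseteq I(v)$.
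\end{definition}

\begin{definition}
Let $I$ be a matching.
An edge in $E_1 \setminus I$ \emph{blocks} $I$ if it weakly blocks $I$ at both end vertices.
An edge in $E_2 \setminus I$ \emph{blocks} $I$ if it weakly blocks $I$ at both end vertices and strongly blocks $I$ at one or both of them.
If no edge blocks $I$, then $I$ is \emph{non-uniformly stable}.
A \emph{solution} is a non-uniformly stable matching that contains all the forced edges and no forbidden edge.
\end{definition}

Super-stability is the case $E_1 = E$, and strong stability is the case $E_2 = E$.
Our problem is to find a solution or to report that none exists.

\subsection{Gross substitutes and matroids}

A function $u$ with $\dom u \neq \emptyset$ is \emph{M$^\natural$-concave} if, for all $X,Y \in \dom u$ and $x \in X \setminus Y$, there exists $y \in (Y \setminus X) \cup \{\bot\}$ such that
\begin{equation*}
u(X) + u(Y) \le u(X-x+y) + u(Y+x-y).
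\end{equation*}
This is equivalent to the gross substitutes property~\cite{FujishigeY03}.
If $u$ is M$^\natural$-concave and $|X| < |Y|$, then $u(X) + u(Y) \le u(X+y) + u(Y-y)$ for some $y \in Y \setminus X$ (see \cite[Section~3.1]{Murota16}).
Thus, every M$^\natural$-concave function with $\emptyset \in \dom u$ is concave.

In the \emph{matroid model}, each vertex $v$ has a loopless matroid ${\cal M}_v$ on $E(v)$, given by an independence oracle, and a complete and transitive relation $\succsim_v$ on $E(v)$.
The indifference classes of $\succsim_v$ are called \emph{ties}.
Choose positive weights $w_v$ such that $w_v(e) \ge w_v(f)$ if and only if $e \succsim_v f$.
Define $u_v(Z) \coloneqq w_v(Z)$ if $Z$ is independent in ${\cal M}_v$, and $u_v(Z) \coloneqq -\infty$ otherwise.
This is a standard example of an M$^\natural$-concave function~\cite{Murota16}.

In this model, $I$ is a matching if and only if every $I(v)$ is independent.
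An edge $e$ weakly (resp.\ strongly) blocks $I$ at $v$ if and only if $I(v)+e$ is independent, or $I(v)+e-f$ is independent for some $f \in I(v)$ with $e \succsim_v f$ (resp.\ $e \succ_v f$).
Hence, the problem of \cite{Kamiyama26} is the matroid model on a graph with two vertices.
The stable fixtures problem with ties is the matroid model with uniform matroids.
A vertex with a uniform matroid of rank one is said to have \emph{capacity one}.

\subsection{Generalized matroids}

A non-empty family ${\cal G} \subseteq 2^U$ is a \emph{g-matroid} if it has the following property.
\begin{description}
\item[(G1)]
For all $X,Y \in {\cal G}$ and $x \in X \setminus Y$, there exists $y \in (Y \setminus X) \cup \{\bot\}$ such that $X-x+y \in {\cal G}$ and $Y+x-y \in {\cal G}$.
\end{description}
This means that the function equal to $0$ on ${\cal G}$ and $-\infty$ elsewhere is M$^\natural$-concave.
Therefore, the following property also holds.
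\begin{description}
\item[(G2)]
If $X,Y \in {\cal G}$ and $|X| < |Y|$, then $X+y \in {\cal G}$ for some $y \in Y \setminus X$.
\end{description}
In algorithms, a g-matroid is given by one of its members and a membership oracle.
The next two lemmas are standard (see, e.g., \cite{Tardos85} for the first), and we include their short proofs.
Let $U'$ be a disjoint copy of $U$, and define
\begin{equation*}
{\cal G}^+ \coloneqq \{X \cup T \mid X \in {\cal G},\ T \subseteq U',\ |X| + |T| = |U|\}.
\end{equation*}

\begin{lemma} \label{lemma:lift}
If ${\cal G}$ is a g-matroid, then ${\cal G}^+$ is the base family of a matroid.
\end{lemma}
\begin{proof}
Let $B = X \cup T$ and $B' = Y \cup T'$ be members of ${\cal G}^+$, and let $x \in B \setminus B'$.
We need $y \in B' \setminus B$ such that $B-x+y \in {\cal G}^+$.
If $x \in U$, then (G1) either gives such an element or shows that $X-x \in {\cal G}$.
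If $x \in U'$, then $X - x = X \in {\cal G}$.
Thus, we may assume that $X - x \in {\cal G}$.
Then any $y \in T' \setminus T$ works.
If there is no such element, then $T' \subseteq T - x$, and so $|Y| > |X-x|$.
In this case, (G2) gives $y$.
\end{proof}

\begin{lemma} \label{lemma:intersection}
For g-matroids ${\cal G}_1,{\cal G}_2$ on $U$, we can do the following in polynomial time.
\begin{description}
\item[(i)]
Given $w \in \mathbb{Q}^U$, find $X \in {\cal G}_1 \cap {\cal G}_2$ minimizing $w(X)$, or report that ${\cal G}_1 \cap {\cal G}_2 = \emptyset$.
\item[(ii)]
Find $X \in {\cal G}_1$ and $Y \in {\cal G}_2$ minimizing $|X \setminus Y|$.
\end{description}
\end{lemma}
\begin{proof}
Let ${\cal N}_i$ be the matroid with the base family ${\cal G}_i^+$.
We know a base $B$ of ${\cal N}_i$, and we can recognize bases.
To test whether a set $Z$ is independent, we repeatedly choose $x \in Z \setminus B$ and replace $B$ by a base $B + x - y$ with $y \in B \setminus Z$.
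If no such $y$ exists, then $Z$ contains the fundamental circuit of $x$.
Otherwise, we reach a base containing $Z$.
Thus, (i) is solved by finding a minimum-weight common base of ${\cal N}_1,{\cal N}_2$, with weight $0$ on $U'$. This takes polynomial time~\cite{Frank81}.

For (ii), we use two matroids on $(U \cup U')^2$.
A set of pairs is independent in the $i$th matroid if its $i$th coordinates are distinct and form an independent set of ${\cal N}_i$.
A common base is a bijection from a base $X \cup T$ of ${\cal N}_1$ to a base $Y \cup T'$ of ${\cal N}_2$.
Give weight $1$ to each pair $(x,y)$ with $x \in U$ and $x \neq y$, and weight $0$ to the other pairs.
The lightest bijection between these two bases has weight $|X \setminus Y|$.
Hence, a minimum-weight common base solves (ii).
\end{proof}

\subsection{Factors and matroid parity}

In the \emph{factor problem}, we are given a graph and, for each vertex $v$, a g-matroid ${\cal G}_v$ on the edges incident to $v$.
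The goal is to find a \emph{factor}, i.e., a set $F$ of edges such that $F(v) \in {\cal G}_v$ for every $v$.
If every ${\cal G}_v$ is the base family of a matroid, then we speak of the \emph{base factor problem}.

In the \emph{matroid parity problem}, the ground set of a matroid is partitioned into pairs, and the goal is to find a base that is a union of pairs.
The base factor problem is an instance of it: take the direct sum of the matroids at the vertices, and pair the two copies of each edge.
By the next lemma, so is the factor problem.

\begin{lemma} \label{lemma:factor}
An instance of the factor problem can be transformed in polynomial time into an instance of the base factor problem on a larger graph, in which each old vertex $v$ has the family ${\cal G}_v^+$ and each new vertex requires exactly one edge.
The old factors are exactly the restrictions of the new factors to the old edges.
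\end{lemma}
\begin{proof}
For each $v$ and each element added to the ground set in the definition of ${\cal G}_v^+$, we create a new vertex and regard the element as an edge from $v$ to this vertex.
We also join every two new vertices.
A new factor restricts to an old factor.
Conversely, let $F$ be an old factor, and extend each $F(v)$ to a member of ${\cal G}_v^+$.
This leaves $\sum_v |F(v)| = 2|F|$ new vertices uncovered, and we match them in pairs.
\end{proof}

\section{Algorithm}

A \emph{half-edge} is a pair $h = (v,e)$ with $e \in E(v)$.
Let $H$ be the set of half-edges, and let $\ov{h}$ be the other half-edge of the same edge.
For $X \subseteq H$, define $\ov{X} \coloneqq \{\ov{h} \mid h \in X\}$ and $X(v) \coloneqq \{e \mid (v,e) \in X\}$.
(The bar never denotes a complement.)
We call $X$ \emph{symmetric} if $X = \ov{X}$.
The symmetric sets are the sets $H_I \coloneqq \{(v,e) \in H \mid e \in I\}$ with $I \subseteq E$.
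For $X,Y,S \subseteq H$, define
\begin{equation*}
[X,Y]_S \coloneqq (X \cap S) \cup (Y \setminus S).
\end{equation*}

A \emph{labeling} is a vector $\lambda \in \{-1,0,1\}^H$.
We compare labelings coordinatewise, and $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.
We abbreviate $\{h \in H \mid \lambda(h) > \mu(h)\}$ to $\{\lambda > \mu\}$, and similarly for other relations.
Intuitively, $\lambda(v,e) = 1$ means that $e$ is not available to $v$, and $\lambda(v,e) = -1$ means that $v$ is supposed to reject $e$ strictly.

\begin{definition}
For a labeling $\lambda$ and a vertex $v$, define $A_v(\lambda) \coloneqq \{e \in E(v) \mid \lambda(v,e) \le 0\}$.
Among the sets $Z$ that maximize $u_v$ over the subsets of $A_v(\lambda)$, let ${\cal D}_v(\lambda)$ be the family of those minimizing the label sum $\sum_{e \in Z} \lambda(v,e)$.
Define the labeling $\lambda^*$ by $\lambda^*(h) \coloneqq -\lambda(\ov{h})$, and define
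\begin{equation*}
{\cal D}(\lambda) \coloneqq \{X \subseteq H \mid X(v) \in {\cal D}_v(\lambda) \text{ for every } v \in V\}, \qquad
{\cal D}^*(\lambda) \coloneqq \{X \subseteq H \mid \ov{X} \in {\cal D}(\lambda^*)\}.
\end{equation*}
We call $\lambda$ \emph{balanced} if $\lambda = \lambda^*$.
\end{definition}

These families are non-empty.
The map $\lambda \mapsto \lambda^*$ reverses the order and interchanges $\vee$ and $\wedge$.
If $S = \{\lambda > \mu\}$, then $\{\mu^* > \lambda^*\} = \ov{S}$.

\begin{definition}
A half-edge $h = (v,e)$ is \emph{violated} by a pair $(\lambda,X)$ if one of the following holds.
\begin{description}
\item[(V1)]
$e \in E_1$, $\lambda(h) = 0$, and $h \notin X$.
\item[(V2)]
$e$ is forced and $h \notin X$, or $e$ is forbidden and $h \in X$.
\end{description}
A \emph{witness} for $\lambda$ is a set $X \in {\cal D}(\lambda) \cap {\cal D}^*(\lambda)$ such that no half-edge is violated by $(\lambda,X)$.
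Let ${\cal L}$ be the set of labelings that have a witness.
\end{definition}

Whether $h$ is violated depends only on $\lambda(h)$ and on whether $h \in X$.
Notice also that $\lambda$ vanishes on each of its witnesses $X$.
Indeed, $\lambda \le 0$ on $X$ because $X \in {\cal D}(\lambda)$, and $\lambda \ge 0$ on $X$ because $X \in {\cal D}^*(\lambda)$.

\begin{lemma} \label{lemma:characterization}
A set $I \subseteq E$ is a solution if and only if $H_I$ is a witness for some balanced labeling.
\end{lemma}
\begin{proof}
Assume that $H_I$ is a witness for a balanced labeling $\lambda$.
Since $I(v)$ maximizes $u_v$ over the subsets of $A_v(\lambda)$, the set $I$ is a matching.
By (V2), it respects the forced and forbidden edges.
The label sum of $I(v)$ is $0$ and is minimum among the maximizers.
Thus, no maximizer contains an edge with label $-1$ at $v$.
Let $e \in E \setminus I$.
If $\lambda(v,e) = -1$ for an end vertex $v$, then no set $Z + e$ with $Z \subseteq I(v)$ is a maximizer, and so $e$ does not weakly block $I$ at $v$.
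Otherwise, both labels of $e$ are $0$.
Then $e \in E_2$ by (V1), and $e$ strongly blocks $I$ at neither end vertex, since it is available to both.
Hence, $I$ is a solution.

Conversely, let $I$ be a solution.
If an edge $e \notin I$ fails to weakly block $I$ at some end vertex, then we give label $-1$ to one such end and label $1$ to the other end.
All the other half-edges receive label $0$.
The resulting labeling $\lambda$ is balanced.
Since $I$ is non-uniformly stable, an edge outside $I$ with labels $0$ belongs to $E_2$ and strongly blocks $I$ at neither end vertex.
In particular, no half-edge is violated by $(\lambda,H_I)$.
Since $\lambda$ is balanced and $H_I$ is symmetric, it remains to prove that $I(v) \in {\cal D}_v(\lambda)$ for every $v$.

Let $Z$ maximize $u_v$ over the subsets of $A_v(\lambda)$, and let $e \in Z \setminus I(v)$.
By (C1), there exists $f \in (I(v) \setminus Z) \cup \{\bot\}$ such that $(Z-e+f,\,I(v)+e-f)$ is a safe replacement of $(Z,I(v))$.
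The first value does not increase because $Z$ is a maximizer.
The second does not increase because no edge in $A_v(\lambda) \setminus I(v)$ strongly blocks $I$ at $v$.
Thus,
\begin{equation*}
u_v(Z-e+f) = u_v(Z), \qquad u_v(I(v)+e-f) = u_v(I(v)).
\end{equation*}
Repeated use of the first equation gives a maximizer contained in $I(v)$.
Since $I$ is a matching, $I(v)$ is then a maximizer.
The second equation shows that $e$ weakly blocks $I$ at $v$, and so $\lambda(v,e) = 0$.
Therefore, every maximizer has label sum $0$, and $I(v) \in {\cal D}_v(\lambda)$.
\end{proof}

\subsection{Subroutines}

We first describe how ${\cal D}(\lambda)$ changes with $\lambda$.

\begin{lemma} \label{lemma:exchange}
Let $\lambda \le \mu$, $X \in {\cal D}(\lambda)$, $Y \in {\cal D}(\mu)$, and $S \coloneqq \{\lambda < \mu\}$.
\begin{description}
\item[(i)]
For every $x \in X \setminus (Y \cup S)$, there exists $y \in (Y \setminus (X \cup S)) \cup \{\bot\}$ such that $X-x+y \in {\cal D}(\lambda)$ and $Y+x-y \in {\cal D}(\mu)$.
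\item[(ii)]
If $|X| < |Y|$, then there exists $y \in Y \setminus (X \cup S)$ such that $X+y \in {\cal D}(\lambda)$ and $Y-y \in {\cal D}(\mu)$.
\end{description}
In {\rm (i)}, $y$ can be taken to be $\bot$ or a half-edge at the same vertex as $x$.
\end{lemma}
\begin{proof}
For (i), let $v$ be the vertex of $x$, and apply (C1) to $X(v)$ and $Y(v)$.
For (ii), set $x \coloneqq \bot$, choose $v$ with $|X(v)| < |Y(v)|$, and apply (C2).
In both cases, we obtain $y$ such that $(X'(v),Y'(v))$ is a safe replacement of $(X(v),Y(v))$, where $X' \coloneqq X-x+y$ and $Y' \coloneqq Y+x-y$.
Nothing changes at the other vertices.

Set $\lambda(\bot) \coloneqq \mu(\bot) \coloneqq 0$.
Since $\lambda(y) \le \mu(y) \le 0$ and $\mu(x) = \lambda(x) \le 0$, we have $X'(v) \subseteq A_v(\lambda)$ and $Y'(v) \subseteq A_v(\mu)$.
Thus, neither utility increases, and so both are unchanged.
The minimality of the label sums of $X(v)$ and $Y(v)$ now gives
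\begin{equation*}
\lambda(y) \ge \lambda(x) = \mu(x) \ge \mu(y) \ge \lambda(y).
\end{equation*}
All these numbers are equal.
Hence, $y \notin S$, $X' \in {\cal D}(\lambda)$, and $Y' \in {\cal D}(\mu)$.
\end{proof}

\begin{lemma} \label{lemma:monotone}
Under the assumptions of Lemma~\ref{lemma:exchange}, the following statements hold.
\begin{description}
\item[(i)]
There exists $X' \in {\cal D}(\lambda)$ such that $X' \cap S = X \cap S$, $X' \setminus S \subseteq Y$, and $|X'| \ge |Y|$.
\item[(ii)]
There exists $Y' \in {\cal D}(\mu)$ such that $Y' \cap S = Y \cap S$, $X \setminus S \subseteq Y'$, and $|Y'| \le |X|$.
\end{description}
\end{lemma}
\begin{proof}
For (i), choose $X' \in {\cal D}(\lambda)$ with $X' \cap S = X \cap S$ so that the symmetric difference of $X'$ and $Y$ is smallest.
If $X' \setminus S \not\subseteq Y$ or $|X'| < |Y|$, then Lemma~\ref{lemma:exchange} changes $X'$ outside $S$ and brings it closer to $Y$, which is a contradiction.
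For (ii), choose $Y' \in {\cal D}(\mu)$ with $Y' \cap S = Y \cap S$ closest to $X$, and use the other set produced by Lemma~\ref{lemma:exchange}.
\end{proof}

\begin{lemma} \label{lemma:oracle}
The families ${\cal D}_v(\lambda)$, ${\cal D}(\lambda)$, and ${\cal D}^*(\lambda)$ are g-matroids.
For each of them, we can find a member and test membership in polynomial time.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lemma:exchange}(i) with $\mu = \lambda$.
To find a member of ${\cal D}(\lambda)$, we start from the all-one labeling, whose only member is $\emptyset$, and lower one label at a time.
Assume that $Y$ is a member for the current labeling and that we lower the label of $h = (v,e)$.
By Lemma~\ref{lemma:monotone}(i), some member $X'$ for the new labeling satisfies $X' \subseteq Y + h$ and $|X'| \ge |Y|$.
Thus, $X'(v)$ arises from $Y(v)+e$ by deleting at most one edge.
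We replace $Y(v)$ by the best of these candidates, comparing first the utility and then the label sum.
The families at the other vertices do not change.
Once a member is known, membership is tested by checking availability and comparing the utility and the label sum at each vertex.
\end{proof}

The next lemma is our main tool. We prove it from Lemma~\ref{lemma:monotone} in Section~\ref{section:proof_splice}.

\begin{lemma} \label{lemma:splice}
Let $\lambda,\mu$ be arbitrary labelings, and let $S \coloneqq \{\lambda > \mu\}$.
\begin{description}
\item[(i)]
If $X \in {\cal D}(\lambda)$ and $Y \in {\cal D}(\mu)$, then $|X \cap S| \le |Y \cap S|$.
If equality holds, then $[X,Y]_S \in {\cal D}(\lambda \vee \mu)$ and $[Y,X]_S \in {\cal D}(\lambda \wedge \mu)$.
\item[(ii)]
If $X \in {\cal D}^*(\lambda)$ and $Y \in {\cal D}^*(\mu)$, then $|X \cap S| \ge |Y \cap S|$.
If equality holds, then $[X,Y]_S \in {\cal D}^*(\lambda \vee \mu)$ and $[Y,X]_S \in {\cal D}^*(\lambda \wedge \mu)$.
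\end{description}
\end{lemma}

\begin{lemma} \label{lemma:lattice}
Let $X$ and $Y$ be witnesses for $\lambda$ and $\mu$, respectively, and let $S \coloneqq \{\lambda > \mu\}$.
Then $[X,Y]_S$ is a witness for $\lambda \vee \mu$, and $[Y,X]_S$ is a witness for $\lambda \wedge \mu$.
In particular, ${\cal L}$ is closed under $\vee$ and $\wedge$.
\end{lemma}
\begin{proof}
Both parts of Lemma~\ref{lemma:splice} apply.
Thus, $|X \cap S| = |Y \cap S|$, and we obtain all four memberships.
The pair $(\lambda \vee \mu,[X,Y]_S)$ coincides with $(\lambda,X)$ on $S$ and with $(\mu,Y)$ outside $S$.
Hence, it violates no half-edge.
The pair $(\lambda \wedge \mu,[Y,X]_S)$ coincides with $(\mu,Y)$ on $S$ and with $(\lambda,X)$ outside $S$, and so it violates none either.
\end{proof}

Algorithm~\ref{alg:least} computes the least member of ${\cal L}$ above a given labeling $\kappa$.

\begin{algorithm}[ht]
Set $\lambda \coloneqq \kappa$.\\
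\While{true}
{
  Find $X \in {\cal D}(\lambda)$ and $Y \in {\cal D}^*(\lambda)$ minimizing $|X \setminus Y|$. Set $R \coloneqq X \setminus Y$.\label{step:excess}\\
  \If{$R = \emptyset$}
  {
    If ${\cal D}(\lambda) \cap {\cal D}^*(\lambda) = \emptyset$, then output ${\bf No}$ and halt.\label{step:empty}\\
    Find $Z \in {\cal D}(\lambda) \cap {\cal D}^*(\lambda)$ minimizing the number of half-edges violated by $(\lambda,Z)$. Let $R$ be the set of these half-edges.\label{step:violation}\\
    If $R = \emptyset$, then output $\lambda$ with the witness $Z$ and halt.
  }
  If $\lambda(h) = 1$ for some $h \in R$, then output ${\bf No}$ and halt.\label{step:overflow}\\
  Increase $\lambda(h)$ by one for every $h \in R$.
}
\caption{Algorithm for finding the least member of ${\cal L}$ above $\kappa$}
\label{alg:least}
\end{algorithm}

\begin{lemma} \label{lemma:least}
Algorithm~\ref{alg:least} runs in polynomial time.
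If $\{\mu \in {\cal L} \mid \mu \ge \kappa\}$ is non-empty, then it outputs the least member of this set with a witness.
Otherwise, it outputs ${\bf No}$.
\end{lemma}
\begin{proof}
Every iteration except the last one increases a label, and so there are at most $4m+1$ iterations.
For fixed $\lambda$, the number of violated half-edges is an affine function of the characteristic vector of $Z$.
Thus, each iteration takes polynomial time by Lemmas~\ref{lemma:intersection} and \ref{lemma:oracle}.
Any labeling that is output belongs to ${\cal L}$ and is at least $\kappa$.

Let $\mu \in {\cal L}$ satisfy $\mu \ge \kappa$, and let $W$ be a witness for $\mu$.
Consider an iteration that starts with $\lambda \le \mu$, and let $S \coloneqq \{\lambda < \mu\}$.
We prove that the algorithm does not halt in Step~\ref{step:empty} and that $R \subseteq S$.
Then it does not halt in Step~\ref{step:overflow} either, and $\lambda \le \mu$ is maintained. This implies the lemma.

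First, consider Step~\ref{step:excess}.
Lemma~\ref{lemma:monotone}(i) gives $X' \in {\cal D}(\lambda)$ such that $X' \cap S = X \cap S$ and $X' \setminus S \subseteq W$.
Apply Lemma~\ref{lemma:monotone}(ii) to $\mu^* \le \lambda^*$, $\ov{W} \in {\cal D}(\mu^*)$, and $\ov{Y} \in {\cal D}(\lambda^*)$.
It gives $Y' \in {\cal D}^*(\lambda)$ such that $Y' \cap S = Y \cap S$ and $W \setminus S \subseteq Y'$.
Therefore, $X' \setminus Y' = (X \setminus Y) \cap S$.
The minimality of $|X \setminus Y|$ implies that $X \setminus Y \subseteq S$.

\begin{claim} \label{claim:least}
If $X_0 \in {\cal D}(\lambda)$, $Y_0 \in {\cal D}^*(\lambda)$, and $X_0 \subseteq Y_0$, then $[X_0,W]_S \in {\cal D}(\lambda) \cap {\cal D}^*(\lambda)$.
\end{claim}
\begin{proof}
Lemma~\ref{lemma:splice}, with the roles of $\lambda$ and $\mu$ interchanged, gives
\begin{equation*}
|W \cap S| \le |X_0 \cap S| \le |Y_0 \cap S| \le |W \cap S|.
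\end{equation*}
Thus, equality holds throughout, and $[X_0,W]_S = [Y_0,W]_S$.
Since $\lambda \wedge \mu = \lambda$, the equality cases of Lemma~\ref{lemma:splice} prove the claim.
\end{proof}

If the algorithm reaches Step~\ref{step:empty}, then $X \subseteq Y$, and Claim~\ref{claim:least} shows that it does not halt there.
In Step~\ref{step:violation}, Claim~\ref{claim:least} with $X_0 = Y_0 = Z$ shows that $[Z,W]_S$ is also a candidate.
Outside $S$, the pair $(\lambda,[Z,W]_S)$ coincides with $(\mu,W)$.
Hence, it violates exactly the half-edges in $R \cap S$.
The choice of $Z$ implies that $R \subseteq S$.
\end{proof}

\subsection{Main algorithm}

Assume that ${\cal L} \neq \emptyset$, and let $\lambda_{\min}$ be its least member.
For $h \in H$ and $a \in \{0,1\}$, let $\lambda^{h,a}$ be the least member of ${\cal L}$ whose label at $h$ is at least $a$, if there is one.
We obtain $\lambda_{\min}$ by running Algorithm~\ref{alg:least} with $\kappa \equiv -1$, and $\lambda^{h,a}$ by changing $\kappa(h)$ to $a$.

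\begin{lemma} \label{lemma:formula}
A labeling $\lambda$ belongs to ${\cal L}$ if and only if it satisfies the following conditions.
\begin{description}
\item[(F1)]
$\lambda \ge \lambda_{\min}$.
\item[(F2)]
For all $h \in H$ and $a \in \{0,1\}$, if $\lambda(h) \ge a$, then $\lambda^{h,a}$ exists and $\lambda \ge \lambda^{h,a}$.
\end{description}
In this case, $\lambda$ is the join of $\lambda_{\min}$ and the labelings $\lambda^{h,a}$ with $\lambda(h) \ge a$.
\end{lemma}
\begin{proof}
Every member of ${\cal L}$ satisfies (F1) and (F2) by definition.
If $\lambda$ satisfies them, then the join in the statement is at most $\lambda$, and it is at least $\lambda(h)$ at each $h$.
Thus, it equals $\lambda$, and $\lambda \in {\cal L}$ by Lemma~\ref{lemma:lattice}.
\end{proof}

We encode a labeling by Boolean variables $x_{h,a}$, where $x_{h,a}$ means that $\lambda(h) \ge a$, subject to the clauses $x_{h,1} \Rightarrow x_{h,0}$.
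Then (F1) and (F2) consist of unit clauses and implications between two variables.
The labeling is balanced if and only if $x_{h,1} \Leftrightarrow \neg x_{\ov{h},0}$ for every $h \in H$.
Let $\Phi$ be the conjunction of all these conditions.
It is a 2-CNF formula, and its satisfying assignments are exactly the balanced members of ${\cal L}$.

Let $\lambda$ be a balanced member of ${\cal L}$.
Among the edges whose two labels are $0$, let $K_\lambda$ be the set of those that are forced or belong to $E_1$, and let $E_\lambda$ be the set of the remaining ones that are not forbidden.
Define ${\bf F}(\lambda)$ as the instance of the factor problem on $(V,E_\lambda)$ with the families
\begin{equation*}
{\cal G}_v \coloneqq \{Z \subseteq E_\lambda(v) \mid Z \cup K_\lambda(v) \in {\cal D}_v(\lambda)\}.
\end{equation*}
Every witness $X$ for $\lambda$ satisfies $H_{K_\lambda} \subseteq X \subseteq H_{K_\lambda \cup E_\lambda}$.
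Thus, $X(v) \setminus K_\lambda$ is a member of ${\cal G}_v$, which we can compute by running Algorithm~\ref{alg:least} with $\kappa = \lambda$.
The family ${\cal G}_v$ inherits (G1) from ${\cal D}_v(\lambda)$.
The existence of a witness also shows that $K_\lambda$ contains every forced edge and no forbidden edge.
Consequently,
\begin{equation} \label{eq:factor}
\text{the symmetric witnesses for $\lambda$ are the sets $H_{F \cup K_\lambda}$, where $F$ is a factor of ${\bf F}(\lambda)$.}
\end{equation}

The whole procedure is given in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
Compute $\lambda_{\min}$. If ${\cal L} = \emptyset$, then output ${\bf No}$ and halt.\label{step:min}\\
Compute the labelings $\lambda^{h,a}$ and the formula $\Phi$.\\
If $\Phi$ is unsatisfiable, then output ${\bf No}$ and halt.\label{step:sat}\\
Let $\lambda$ be the labeling given by an arbitrary satisfying assignment of $\Phi$.\label{step:choose}\\
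Find a factor $F$ of ${\bf F}(\lambda)$. If there is none, then output ${\bf No}$ and halt.\label{step:factor}\\
Output $F \cup K_\lambda$ and halt.
\caption{Main algorithm}
\label{alg:main}
\end{algorithm}

The algorithm tries only one satisfying assignment. This is justified by the following lemma.

\begin{lemma} \label{lemma:key}
Let $\lambda,\mu$ be balanced labelings.
Let $X$ be a witness for $\lambda$, and let $Y$ be a symmetric witness for $\mu$.
Define $S \coloneqq \{\lambda > \mu\}$ and $N \coloneqq \{\lambda = \mu\}$.
Then
\begin{equation*}
(X \cap S) \cup \ov{X \cap S} \cup (Y \cap N)
\end{equation*}
is a symmetric witness for $\lambda$.
\end{lemma}

The proof of Lemma~\ref{lemma:key} is in Section~\ref{section:proof_key}.

\section{Correctness}

\begin{lemma} \label{lemma:yes}
If Algorithm~\ref{alg:main} outputs a set of edges, then this set is a solution.
\end{lemma}
\begin{proof}
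By \eqref{eq:factor}, $H_{F \cup K_\lambda}$ is a witness for the balanced labeling $\lambda$.
Thus, Lemma~\ref{lemma:characterization} applies.
\end{proof}

\begin{lemma} \label{lemma:no}
If a solution exists, then ${\bf F}(\lambda)$ has a factor for every balanced $\lambda \in {\cal L}$, and Algorithm~\ref{alg:main} does not output ${\bf No}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:characterization}, some balanced labeling $\mu$ has a symmetric witness.
Hence, the algorithm halts neither in Step~\ref{step:min} nor in Step~\ref{step:sat}.
By Lemma~\ref{lemma:key}, every balanced $\lambda \in {\cal L}$ has a symmetric witness.
By \eqref{eq:factor}, ${\bf F}(\lambda)$ then has a factor.
\end{proof}

We can now state our main theorem.

\begin{theorem} \label{theorem:main}
For every graph and all concave utility functions, Algorithm~\ref{alg:main} finds a non-uniformly stable matching that respects the forced and forbidden edges, or correctly reports that none exists.
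It runs in polynomial time, apart from solving one instance of the matroid parity problem in Step~\ref{step:factor}.
\end{theorem}
\begin{proof}
The correctness follows from Lemmas~\ref{lemma:yes} and \ref{lemma:no}.
The algorithm calls Algorithm~\ref{alg:least} $O(m)$ times and solves one 2-SAT instance, which takes polynomial time~\cite{AspvallPT79}.
By Lemma~\ref{lemma:factor}, ${\bf F}(\lambda)$ can be transformed into one instance of the matroid parity problem.
\end{proof}

\section{Proofs of Lemmas~\ref{lemma:splice} and \ref{lemma:key}}

\subsection{Proof of Lemma~\ref{lemma:splice}}
\label{section:proof_splice}

We first prove (i). Define $T \coloneqq \{\lambda < \mu\}$, which is disjoint from $S$.

The labelings $\lambda \le \lambda \vee \mu$ differ exactly on $T$.
Applying Lemma~\ref{lemma:monotone}(ii) to $X$ and an arbitrary member of ${\cal D}(\lambda \vee \mu)$, we obtain $P \in {\cal D}(\lambda \vee \mu)$ such that $X \setminus T \subseteq P$.
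In particular, $X \cap S \subseteq P$.
The labelings $\mu \le \lambda \vee \mu$ differ exactly on $S$.
Applying Lemma~\ref{lemma:monotone}(ii) to $Y$ and $P$, we obtain $P' \in {\cal D}(\lambda \vee \mu)$ such that
\begin{equation*}
P' \cap S = P \cap S, \qquad Y \setminus S \subseteq P', \qquad |P'| \le |Y|.
\end{equation*}
Thus, $[X,Y]_S \subseteq P'$, and
\begin{equation*}
|X \cap S| + |Y \setminus S| \le |P'| \le |Y|.
\end{equation*}
This proves that $|X \cap S| \le |Y \cap S|$.
If equality holds, then $[X,Y]_S = P' \in {\cal D}(\lambda \vee \mu)$.

Next, the labelings $\lambda \wedge \mu \le \mu$ differ exactly on $T$.
Applying Lemma~\ref{lemma:monotone}(i) to an arbitrary member of ${\cal D}(\lambda \wedge \mu)$ and $Y$, we obtain $Q \in {\cal D}(\lambda \wedge \mu)$ such that $Q \setminus T \subseteq Y$.
In particular, $Q \cap S \subseteq Y$.
The labelings $\lambda \wedge \mu \le \lambda$ differ exactly on $S$.
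Applying Lemma~\ref{lemma:monotone}(i) to $Q$ and $X$, we obtain $Q' \in {\cal D}(\lambda \wedge \mu)$ such that
\begin{equation*}
Q' \cap S = Q \cap S, \qquad Q' \setminus S \subseteq X, \qquad |Q'| \ge |X|.
\end{equation*}
Thus, $Q' \subseteq [Y,X]_S$.
If $|X \cap S| = |Y \cap S|$, then $[Y,X]_S$ has $|X|$ elements, and so $[Y,X]_S = Q' \in {\cal D}(\lambda \wedge \mu)$.
This proves (i).

For (ii), we apply (i) to $\ov{Y} \in {\cal D}(\mu^*)$ and $\ov{X} \in {\cal D}(\lambda^*)$.
Since $\{\mu^* > \lambda^*\} = \ov{S}$, we obtain $|Y \cap S| \le |X \cap S|$.
If equality holds, then
\begin{equation*}
[\ov{Y},\ov{X}]_{\ov{S}} \in {\cal D}(\mu^* \vee \lambda^*) = {\cal D}((\lambda \wedge \mu)^*), \qquad
[\ov{X},\ov{Y}]_{\ov{S}} \in {\cal D}(\mu^* \wedge \lambda^*) = {\cal D}((\lambda \vee \mu)^*).
\end{equation*}
These are the two memberships in (ii). \qed

\subsection{Proof of Lemma~\ref{lemma:key}}
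\label{section:proof_key}

Since $\lambda$ and $\mu$ are balanced, $\{\mu > \lambda\} = \ov{S}$.
Thus, $H$ is partitioned into $S$, $\ov{S}$, and the symmetric set $N$.

The set $\ov{X}$ is also a witness for $\lambda$.
Indeed, since $\lambda = \lambda^*$, the map $Z \mapsto \ov{Z}$ interchanges ${\cal D}(\lambda)$ and ${\cal D}^*(\lambda)$.
Moreover, $h$ is violated by $(\lambda,\ov{X})$ if and only if $\ov{h}$ is violated by $(\lambda,X)$.

We apply Lemma~\ref{lemma:lattice} twice.
For the witnesses $Y$ for $\mu$ and $\ov{X}$ for $\lambda$, it shows that
\begin{equation*}
Y' \coloneqq [\ov{X},Y]_{\ov{S}} = (Y \cap S) \cup (\ov{X} \cap \ov{S}) \cup (Y \cap N)
\end{equation*}
is a witness for $\lambda \wedge \mu$.
We have $\{\lambda > \lambda \wedge \mu\} = S$ and $\lambda \vee (\lambda \wedge \mu) = \lambda$.
Hence, for the witnesses $X$ for $\lambda$ and $Y'$ for $\lambda \wedge \mu$, the same lemma shows that
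\begin{equation*}
[X,Y']_S = (X \cap S) \cup \ov{X \cap S} \cup (Y \cap N)
\end{equation*}
is a witness for $\lambda$.
It is symmetric because $Y$ and $N$ are symmetric. \qed

\section{Polynomially Solvable Cases}

In the matroid model, the instance ${\bf F}(\lambda)$ involves only minors of the given matroids.

\begin{lemma} \label{lemma:minor}
In the matroid model, splitting vertices turns ${\bf F}(\lambda)$ into an instance of the base factor problem with the same factors, in which each matroid is a minor of some ${\cal M}_v$ and has its ground set inside one tie of $\succsim_v$.
\end{lemma}
\begin{proof}
The maximizers of $u_v$ over the subsets of $A_v(\lambda)$ are the maximum-weight bases of ${\cal M}_v|A_v(\lambda)$.
Their label sums are at most $0$, and the minimum is $0$ because $\lambda$ has a witness.
Thus, all of them belong to ${\cal D}_v(\lambda)$.
Let $T_1,\dots,T_k$ be the intersections of $A_v(\lambda)$ with the ties, from best to worst.
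By the greedy algorithm, the maximum-weight bases are the bases of the direct sum of the matroids
\begin{equation*}
{\cal N}_i \coloneqq ({\cal M}_v|(T_1 \cup \dots \cup T_i))/(T_1 \cup \dots \cup T_{i-1}).
\end{equation*}
(This decomposition is also used in \cite{Kamiyama22b,Kamiyama26}.)
Since ${\cal G}_v$ is non-empty, it is the base family of the direct sum of the matroids $({\cal N}_i/(T_i \cap K_\lambda))|(T_i \cap E_\lambda)$.
We split $v$ into one vertex for each summand.
\end{proof}

We use the following known algorithms.
\begin{description}
\item[(A1)]
An integer solution of $Ax = b$, $\ell \le x \le c$ can be found in polynomial time, if one exists, when $A$ is an integer matrix and the absolute values in each of its columns sum to at most $2$ (Edmonds and Johnson~\cite{EdmondsJ70}; see \cite[Chapter~36]{Schrijver03}).
\item[(A2)]
The matroid parity problem for a matroid given by a matrix over a field can be solved with polynomially many field operations (Lov\'asz~\cite{Lovasz81}; Gabow and Stallmann~\cite{GabowS86}).
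\item[(A3)]
The base factor problem can be solved in time polynomial in the input size when all the bases are listed explicitly.
This is a special case of the theorem of Kazda, Kolmogorov, and Rol\'inek~\cite{KazdaKR19} on even delta-matroids.
\end{description}

\begin{theorem} \label{theorem:cases}
In each of the following cases, we can find a solution or report that none exists in polynomial time.
\begin{description}
\item[(i)]
The graph $(V,E_2)$ is bipartite. This includes super-stability in an arbitrary graph.
\item[(ii)]
Every set in every $\dom u_v$ has at most $q$ edges, where $q$ is a constant.
\item[(iii)]
In the matroid model, every ${\cal M}_v$ is given by upper bounds on a laminar family of sets. This includes strong stability in the stable fixtures problem.
\item[(iv)]
In the matroid model, the matroids are given by matrices over a common field, and a field operation counts as one step.
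\end{description}
Furthermore, in the matroid model with arbitrary matroids and ties of size at most $t$, the problem can be solved in time $2^{O(t)}m^{O(1)}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{theorem:main}, it suffices to solve ${\bf F}(\lambda)$.

(i) We have $E_\lambda \subseteq E_2$.
For each side of the bipartition, the sets $F \subseteq E_\lambda$ such that $F(v) \in {\cal G}_v$ for all vertices $v$ on that side form a g-matroid.
The factors are the common members of these two g-matroids, and Lemma~\ref{lemma:intersection} applies.

(ii) A member $X \cup T$ of ${\cal G}_v^+$ is determined by $X$ and the $|X|$ added elements outside $T$.
Thus, ${\cal G}_v^+$ has at most $(m+1)^{2q}$ members, and we can list them.
We apply Lemma~\ref{lemma:factor} and (A3).

(iii) Contracting a set with a base $B$ replaces each bound $c(P)$ by $c(P) - |B \cap P|$.
Hence, the bases at each vertex in Lemma~\ref{lemma:minor} are described by upper bounds on a laminar family and a prescribed total size.
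We add the ground set to this laminar family.
Introduce a variable $x_e \in \{0,1\}$ for each edge $e$, and a bounded integer variable $y_P$ for the number of chosen edges in each member $P$ of each laminar family.
We require $y_P$ to be the sum of the variables of the maximal members properly contained in $P$ and the variables of the remaining edges of $P$.
Every variable occurs in at most two equations, with coefficients $\pm 1$.
Thus, (A1) applies.

(iv) Matrices for the minors in Lemma~\ref{lemma:minor} and for their direct sum are obtained by Gaussian elimination. We apply (A2).

For the last statement, each matroid in Lemma~\ref{lemma:minor} has at most $t$ elements. We list its bases and apply (A3).
\end{proof}

\section{Hardness}

In this section, there are no forced or forbidden edges.

\subsection{Necessity of matroid parity}

The lower bound in the next theorem uses the construction of Jensen and Korte~\cite{JensenK82} and Lov\'asz~\cite{Lovasz81}.

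\begin{theorem} \label{theorem:converse}
Consider the matroid model.
\begin{description}
\item[(i)]
For every minor-closed class of matroids, our problem for this class is polynomially equivalent to the base factor problem for this class. This holds even if we require $E_2 = E$.
\item[(ii)]
The matroid parity problem reduces to our problem with $E_2 = E$.
For every positive multiple $t$ of $4$, a deterministic algorithm for instances with $t+1$ vertices, $3t/2$ edges, and ties of size at most $t$ needs at least $\binom{t/2}{t/4}$ oracle calls in the worst case.
\end{description}
\end{theorem}
\begin{proof}
(i) One direction follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:minor}.
For the other, take an instance of the base factor problem.
An edge that is a loop of the matroid at one of its end vertices belongs to no factor, and we delete all such edges.
If this lowers the rank at some vertex, then there is no factor.
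Thus, we may assume that the matroids are loopless, and we discard isolated vertices.
Let $E(v)$ be a single tie for every $v$, and let $E_2 = E$.
Then every edge $e$ outside a matching $I$ weakly blocks $I$ at both end vertices.
It strongly blocks $I$ at $v$ if and only if $I(v) + e$ is independent.
Hence, $I$ is strongly stable if and only if every $I(v)$ is a base.

(ii) Let ${\cal M}$ be a matroid whose ground set is partitioned into $k$ pairs.
Take $k$ triangles $v a_i b_i$ that share only $v$.
Put ${\cal M}$ at $v$, with the $i$th pair being $\{va_i,vb_i\}$, and give capacity one to the other vertices.
In the $i$th triangle, a factor uses either $a_ib_i$ alone or exactly the two edges $va_i$ and $vb_i$.
Thus, the factors correspond to the bases of ${\cal M}$ that are unions of pairs, and the proof of (i) gives the reduction.

Now let $k = t/2$, and let ${\cal P}$ be the family of unions of $k/2$ pairs.
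No two members of ${\cal P}$ share $k-1$ elements.
Therefore, for every ${\cal P}' \subseteq {\cal P}$, the sets of size at most $k$ that are not in ${\cal P}'$ are the independent sets of a loopless (sparse paving) matroid.
For ${\cal P}' = {\cal P}$, there is no strongly stable matching.
For ${\cal P}' = {\cal P} - P$ with $P \in {\cal P}$, there is one, and the oracle changes only at $P$.
Hence, on the first instance, an algorithm has to query all the members of ${\cal P}$.
\end{proof}

\subsection{Necessity of gross substitutes}
\label{section:dichotomy}

A \emph{type} is a function $g \colon 2^U \to \mathbb{Q} \cup \{-\infty\}$ such that $U$ is finite and $\dom g$ is non-empty and closed under taking subsets.
A vertex $v$ \emph{has type $g$} if, after identifying $E(v)$ with $U$, we have $u_v(Z) = g(Z) + p(Z)$ for a vector $p \in \mathbb{Q}^U$ given in the input.
For a finite set $\Gamma$ of types, let ${\rm Stable}(\Gamma)$ be the problem of checking the existence of a non-uniformly stable matching when every vertex has capacity one or has a type in $\Gamma$.

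\begin{theorem} \label{theorem:dichotomy}
If every type in $\Gamma$ is M$^\natural$-concave, then ${\rm Stable}(\Gamma)$ can be solved in polynomial time.
Otherwise, it is NP-complete, both for $E_1 = E$ and for $E_2 = E$.
\end{theorem}

For the proof, consider the following inequalities, where $X \subseteq U$ and the elements $a,b,c \in U \setminus X$ that appear are distinct.
\begin{align}
g(X+a+b) + g(X) & \le g(X+a) + g(X+b), \label{eq:local1}\\
g(X+a+b) + g(X+c) & \le \max\{g(X+a+c) + g(X+b),\ g(X+b+c) + g(X+a)\}. \label{eq:local2}
\end{align}
If $\dom g$ is the family of independent sets of a matroid, then $g$ is M$^\natural$-concave if and only if all these inequalities hold (see \cite[Theorem~3.3]{Murota16}).

\begin{lemma} \label{lemma:local}
A type that satisfies all the inequalities \eqref{eq:local1} and \eqref{eq:local2} is M$^\natural$-concave.
\end{lemma}
\begin{proof}
It suffices to prove the augmentation axiom for $\dom g$.
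Let $I,J \in \dom g$ satisfy $|I| < |J|$. We use induction on $|I \setminus J|$.
The case $I \subseteq J$ is clear.
Otherwise, choose $c \in I \setminus J$, and let $X \coloneqq I - c$.
Using the induction hypothesis twice, we find distinct $a,b \in J \setminus I$ such that $X+a+b \in \dom g$.
The left-hand side of \eqref{eq:local2} is finite, and so $I + a$ or $I + b$ belongs to $\dom g$.
\end{proof}

A \emph{gadget} consists of a vertex $z$ of type $g$ with two distinguished edges $a,b$, where each other edge at $z$ leads to its own leaf of capacity one.
We call $Z \subseteq E(z)$ a \emph{state} if no subset of $Z$ has a larger utility and, when $z$ holds $Z$, no unused edge to a leaf weakly blocks at $z$.
An unused edge to a leaf always strongly blocks at the leaf.
Thus, whether it is in $E_1$ or in $E_2$, it blocks if and only if it weakly blocks at $z$.

\begin{lemma} \label{lemma:gadget}
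If a type $g$ is not M$^\natural$-concave, then there exists a gadget with exactly two states.
One state contains both $a$ and $b$.
The other contains neither, and in this state neither $a$ nor $b$ weakly blocks at $z$.
\end{lemma}
\begin{proof}
If some inequality \eqref{eq:local1} fails, then we fix its $X,a,b$, and let $C \coloneqq \{a,b\}$.
Otherwise, some inequality \eqref{eq:local2} fails by Lemma~\ref{lemma:local}. We fix its $X,a,b,c$, and let $C \coloneqq \{a,b,c\}$.
In both cases, the left-hand side of the failing inequality is finite.

We choose $p$ on $C$ below.
After that, we choose $\beta$ larger than the difference between any two finite values of $Z \mapsto g(Z) + p(Z \cap C)$.
We set $p \coloneqq \beta$ on $X$ and $p \coloneqq -\beta$ outside $X \cup C$.
A state $Z$ contains no edge outside $X \cup C$, since deleting such an edge would increase the utility.
It contains every $x \in X$, since otherwise $(Z \cap X) + x$ would be better than $Z$.
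Moreover, any set of the form $X \cup Y$ with $Y \subseteq C$ and a finite utility is strictly better than any set that is not of this form.
Hence, only the function $\varphi(Y) \coloneqq g(X \cup Y) + p(Y)$ on $2^C$ matters.
We write $\varphi(ab)$ for $\varphi(\{a,b\})$, and so on.

Assume that \eqref{eq:local1} fails, with a gap of $3\delta > 0$.
Choose $p(a),p(b)$ so that $\varphi(a) = \varphi(b) = \varphi(\emptyset) - \delta$.
Then $\varphi(ab) = \varphi(\emptyset) + \delta$.
The states are $X$ and $X+a+b$, and they have the required properties.

In the other case, choose $\delta > 0$ so that the left-hand side of \eqref{eq:local2} exceeds the right-hand side by more than $2\delta$.
Choose $p(a),p(b),p(c)$ so that
\begin{equation*}
\varphi(a) = \varphi(b) = \varphi(ab) - 2\delta, \qquad \varphi(c) = \varphi(ab) - \delta.
\end{equation*}
The choice of $\delta$ gives $\varphi(ac) < \varphi(c)$ and $\varphi(bc) < \varphi(c)$.
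Since all the inequalities \eqref{eq:local1} hold, we have $\varphi(\emptyset) \le \varphi(ab) - 4\delta$ and $\varphi(abc) \le \varphi(ac) + \varphi(bc) - \varphi(c) < \varphi(c)$.
Thus, $\{a,b\}$ is the unique best subset of $C$, and $\{c\}$ is the unique second best.
Any other subset is improved by moving to $\{c\}$, which requires only dropping edges and possibly adding the leaf edge $c$.
Therefore, the states are $X+a+b$ and $X+c$.
In the latter state, neither $a$ nor $b$ weakly blocks at $z$, since one added edge cannot produce $\{a,b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dichotomy}]
Adding a linear function preserves M$^\natural$-concavity, and the sets of finite utility have bounded size.
Thus, the first statement follows from Theorem~\ref{theorem:cases}(ii).
The bounded size also shows that ${\rm Stable}(\Gamma)$ belongs to NP for every $\Gamma$.

Cseh and Heeger~\cite{CsehH20} proved that the following problem is NP-complete, both for super-stability and for strong stability.
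Given a bipartite instance with ties and capacities one, and a set of \emph{free} edges, is there a matching all of whose blocking edges are free?
Assume that some $g \in \Gamma$ is not M$^\natural$-concave.
We replace each free edge $xy$ by a copy of the gadget in Lemma~\ref{lemma:gadget}, with $a = zx$ and $b = zy$.
The edges $a$ and $b$ take the place of $xy$ in the preferences of $x$ and $y$, respectively.

In a stable matching of the new instance, each gadget is in one of its two states.
We identify the state containing $a$ and $b$ with the use of $xy$.
This is a bijection between the old matchings and the new matchings in which every gadget is in a state.
No edge of a gadget blocks such a new matching, and a non-free edge blocks it if and only if it blocks the corresponding old matching.
Hence, the two instances have the same answer.
\end{proof}

\section{Weighted Problem}

Finding a minimum-weight solution is NP-hard already for the stable roommates problem with strict preferences~\cite{Feder92}.
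In this section, we show that the choice of the labeling and the choice of the factor can still be made one after the other.

For $w \in \mathbb{Q}^H$ and $\lambda \in {\cal L}$, let $\omega(\lambda)$ be the minimum of $w(X)$ over all witnesses $X$ for $\lambda$, symmetric or not.
We can compute it by Lemma~\ref{lemma:intersection}(i), with a large penalty on each violated half-edge.
Let ${\cal J}$ be the set of the labelings $\lambda^{h,a}$ that are different from $\lambda_{\min}$.
For $\rho \in {\cal J}$, let $\rho^-$ be the join of $\lambda_{\min}$ and the members of ${\cal J}$ strictly below $\rho$.

\begin{lemma} \label{lemma:linear}
For every $\lambda \in {\cal L}$,
\begin{equation} \label{eq:linear}
\omega(\lambda) = \omega(\lambda_{\min}) + \sum_{\rho \in {\cal J},\ \rho \le \lambda} \big(\omega(\rho) - \omega(\rho^-)\big).
\end{equation}
\end{lemma}
\begin{proof}
We first prove that, for all $\lambda,\mu \in {\cal L}$,
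\begin{equation} \label{eq:modular}
\omega(\lambda) + \omega(\mu) = \omega(\lambda \vee \mu) + \omega(\lambda \wedge \mu).
\end{equation}
Let $X,Y,P,Q$ be minimum-weight witnesses for $\lambda$, $\mu$, $\lambda \vee \mu$, $\lambda \wedge \mu$, respectively.
Define $S \coloneqq \{\lambda > \mu\}$ and $T \coloneqq \{\lambda < \mu\}$.
All the witnesses below come from Lemma~\ref{lemma:lattice}.
The witnesses $[X,Y]_S$ and $[Y,X]_S$ have total weight $w(X) + w(Y)$, which proves the inequality $\ge$.
Next, $[X,P]_T$ is a witness for $\lambda$ that agrees with $P$ on $S$.
Combining it with $Q$ shows that $[P,Q]_S$ is a witness for $\lambda$.
Similarly, $[Y,Q]_T$ is a witness for $\mu$ that agrees with $Q$ on $S$.
Combining it with $P$ shows that $[Q,P]_S$ is a witness for $\mu$.
The sets $[P,Q]_S$ and $[Q,P]_S$ have total weight $w(P) + w(Q)$, which proves the inequality $\le$.

List the members of ${\cal J}$ that are at most $\lambda$ as $\rho_1,\dots,\rho_k$, in an order extending $\le$.
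Define $\lambda_i \coloneqq \lambda_{\min} \vee \rho_1 \vee \dots \vee \rho_i$ for $0 \le i \le k$.
Then $\lambda_k = \lambda$ by Lemma~\ref{lemma:formula}.
If $\lambda^{h,a} \in {\cal J}$ is at most $\lambda_{i-1}$, then $\rho_j(h) \ge a$ for some $j < i$.
Thus, $\lambda^{h,a} \le \rho_j$, and $\lambda^{h,a}$ is one of $\rho_1,\dots,\rho_{i-1}$.
It follows that the members of ${\cal J}$ that are at most $\lambda_{i-1} \wedge \rho_i$ are exactly those strictly below $\rho_i$.
By Lemma~\ref{lemma:formula}, $\lambda_{i-1} \wedge \rho_i = \rho_i^-$.
Now \eqref{eq:modular} gives $\omega(\lambda_i) - \omega(\lambda_{i-1}) = \omega(\rho_i) - \omega(\rho_i^-)$, and we sum over $i$.
\end{proof}

For $\lambda \in {\cal L}$, we have $\lambda^{h,a} \le \lambda$ if and only if $x_{h,a}$ is true.
Thus, \eqref{eq:linear} expresses $\omega$ as an affine function of the variables of $\Phi$, and its coefficients can be computed in polynomial time.

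\begin{theorem} \label{theorem:weighted}
Let rational weights on the edges be given, and let $w$ give half of the weight of each edge to each of its half-edges.
Assume that a solution exists.
If $\lambda$ minimizes \eqref{eq:linear} among the satisfying assignments of $\Phi$, and $F$ is a minimum-weight factor of ${\bf F}(\lambda)$, then $F \cup K_\lambda$ is a minimum-weight solution.
\end{theorem}
\begin{proof}
For a balanced $\lambda \in {\cal L}$, let $\sigma(\lambda)$ be the minimum weight of a symmetric witness for $\lambda$. Such a witness exists by Lemma~\ref{lemma:no}.
By Lemma~\ref{lemma:characterization} and \eqref{eq:factor}, it suffices to prove that $\sigma - \omega$ is constant.

Let $\lambda,\mu \in {\cal L}$ be balanced, and define $S$ and $N$ as in Lemma~\ref{lemma:key}.
Let $X$ attain $\omega(\lambda)$, and let $Y$ attain $\sigma(\mu)$.
Applying Lemma~\ref{lemma:key} to $X$ and to $\ov{X}$, we obtain symmetric witnesses for $\lambda$ of weights $2w(X \cap S) + w(Y \cap N)$ and $2w(X \cap \ov{S}) + w(Y \cap N)$.
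Their average gives
\begin{equation*}
\sigma(\lambda) \le w(X \setminus N) + w(Y \cap N).
\end{equation*}
By Lemma~\ref{lemma:lattice}, $[Y,X]_S$ is a witness for $\lambda \wedge \mu$, and then $[Y,[Y,X]_S]_{\ov{S}} = [X,Y]_N$ is a witness for $\mu$.
Thus,
\begin{equation*}
\omega(\mu) \le w(X \cap N) + w(Y \setminus N).
\end{equation*}
Adding the two inequalities, we obtain $\sigma(\lambda) - \omega(\lambda) \le \sigma(\mu) - \omega(\mu)$.
The reverse inequality follows by interchanging $\lambda$ and $\mu$.
\end{proof}

In the matroid model, let $r(v,e)$ be one plus the number of edges that $v$ strictly prefers to $e$.
The \emph{egalitarian cost} of a matching $I$ is $r(H_I)$.
For the stable roommates problem with strict preferences, this cost can be approximated within a factor of two~\cite{Feder92,GusfieldP92}.
The same factor is achievable with ties and matroids.

\begin{theorem} \label{theorem:egalitarian}
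In the matroid model, the assignment in Step~\ref{step:choose} of Algorithm~\ref{alg:main} can be chosen in polynomial time so that, if a solution exists, the egalitarian cost of the output is at most twice the minimum.
\end{theorem}
\begin{proof}
Define $\omega$ with $w \coloneqq r$.
If $X \in {\cal D}(\lambda)$, then $X(v)$ is a maximum-weight base of ${\cal M}_v|A_v(\lambda)$.
Since the optimality of a base depends only on the order of the weights, $X(v)$ also has the minimum cost among these bases.
Hence, every witness for $\lambda$ has cost $\omega(\lambda)$.

Let $\lambda \le \mu$ be members of ${\cal L}$ with witnesses $X$ and $Y$.
Since $A_v(\mu) \subseteq A_v(\lambda)$, we have $|Y(v)| \le |X(v)|$ for every $v$.
The same argument for $\mu^* \le \lambda^*$ gives $|\ov{X}| \le |\ov{Y}|$.
Thus, $|Y(v)| = |X(v)|$ for every $v$, and $Y(v)$ is a base of ${\cal M}_v|A_v(\lambda)$.
It follows that $\omega(\lambda) \le \omega(\mu)$.

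Therefore, the constant and all the coefficients in \eqref{eq:linear} are non-negative.
For a satisfiable 2-CNF formula with non-negative costs on the true variables, the algorithm of Gusfield and Pitt~\cite{GusfieldP92} finds in polynomial time a satisfying assignment whose cost is at most twice the minimum.
We use this assignment $\lambda$ in Step~\ref{step:choose}.
The output has cost $\omega(\lambda)$.
By Lemma~\ref{lemma:characterization}, every solution has cost $\omega(\mu)$ for some satisfying assignment $\mu$, and $\omega(\lambda) \le 2\omega(\mu)$.
\end{proof}

\end{document}
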